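\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{main}}
\newtheorem*{thmB}{Theorem~\ref{ext}}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}

\begin{document}
\title[A Brian\c{c}on-Skoda theorem with coefficients]{A simpler proof of a Brian\c{c}on-Skoda theorem with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of analytic spread $\ell$ and height less than $\ell$ in an F-rational Cohen-Macaulay local ring $R$, and let $J$ be a reduction of $I$. Aberbach and Hosry proved that $\overline{I^\ell}\subseteq JI_{\ell-1}$, where $I_{\ell-1}$ is obtained from $I$ by discarding the primary components of height at least $\ell$. We give a short proof, which deforms the generators of a reduction to a regular sequence by adjoining variables and then sets the variables equal to zero. The same deformation shows that $\overline{I^{\ell-1}}\subseteq J$ when $\Ext^\ell_R(R/I,R)=0$. This extends their theorem for Gorenstein rings.
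\end{abstract}
\maketitle

\section{Introduction}

Every ring below is commutative, Noetherian and unital, and F-rational rings have prime characteristic $p$.

The Brian\c{c}on-Skoda theorem compares the powers of an ideal with their integral closures. It was proved for convergent power series by Brian\c{c}on and Skoda, and for all regular local rings by Lipman and Sathaye.

\begin{theorem}\label{classical} \textup{(\cite{BS}, \cite{LS})}
If an ideal $I$ of a regular local ring has $\ell$ generators, then $\overline{I^{\ell+w}}\subseteq I^{w+1}$ for every $w\geq 0$.
\end{theorem}

Lipman and Teissier \cite{LT} obtained a weaker form for pseudo-rational rings. Hochster and Huneke \cite{HH1} found a tight closure proof in characteristic $p$, and Aberbach and Huneke \cite{AH1} proved the full statement for F-rational rings. Recently Ma, McDonald, R.G.\ and Schwede \cite[Corollary A]{MMRS} gave a short proof, in the derived category of a blowup, that covers all pseudo-rational rings and hence all excellent F-rational rings.

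These results write an element of $\overline{I^\ell}$ as a combination of the generators of a reduction, but do not locate the coefficients. For F-rational rings, Aberbach and Huneke \cite[Theorem 3.6]{AH2} did so under several conditions on $I$. Aberbach and Hosry \cite[Theorem 3.9]{AHo} removed those conditions. Our purpose is to give a simpler proof of their result (the notation is recalled in Section 2):

\begin{thmA}
Suppose that $I$ is an ideal of height $g$ and analytic spread $\ell>g$ in an F-rational Cohen-Macaulay local ring $R$. Then every reduction $J$ of $I$ satisfies $\overline{I^\ell}\subseteq JI_{\ell-1}$.
\end{thmA}

The only earlier proof that we know is the one in \cite{AHo}, which works by approximation. For each $N$, the inductive construction of \cite[Proposition 3.2]{AH1} gives parameters $b_i=a_i+t_i$, subject to six conditions, where the $a_i$ generate a reduction and $t_i\in\m^N$. The element that multiplies the coefficients into $(b_1,\dots,b_\ell)$ changes with $N$. To control the resulting colon ideals, the $t_i$ are successively raised to higher powers and then squared \cite[Propositions 3.3 and 3.5]{AHo}. Finally $N$ tends to infinity.

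We take $t_i$ to be a linear form in new variables, given by a formula. A height count shows that the $b_i$ form a regular sequence. Setting the variables equal to zero is a ring homomorphism that fixes $R$ and sends $b_i$ to $a_i$, so every equation involving the $b_i$ gives an exact equation involving the $a_i$. This removes the inductive choice of parameters, the estimates on colon ideals and the passage to the limit. In exchange we must check that F-rationality survives adjoining variables, and a check of this kind is needed anyway to enlarge the residue field.

Two ideas are kept from the earlier work. Perturbing $a_i$ by an element that multiplies $I$ into the integral closure of $(a_1,\dots,a_{i-1})$ is due to Aberbach and Huneke, and the induction in Proposition~\ref{contain} is a shortened form of theirs \cite[Theorem 3.3]{AH1}. Reading off the coefficients from membership in the square of a parameter ideal comes from \cite{AHo}, which follows \cite{AH2}. We use no result of these three papers. From tight closure theory we quote only Theorem~\ref{facts}, and we do not assume excellence.

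The same deformation lowers the exponent. The following result contains the second theorem of Aberbach and Hosry \cite[Theorem 4.2]{AHo}, in which $R$ is Gorenstein.

\begin{thmB}
Suppose that $I$ is an ideal of height $g$ and analytic spread $\ell>g$ in an F-rational Cohen-Macaulay local ring $R$. If $\Ext^\ell_R(R/I,R)=0$, then every reduction $J$ of $I$ contains $\overline{I^{\ell-1}}$.
\end{thmB}

\section{Preliminary results}

This section fixes notation and records some known facts. A general reference for integral closure is \cite{SH}.

Let $(R,\m)$ be a local ring and $I$ a proper ideal. An ideal $J\subseteq I$ is a \textit{reduction} of $I$ if $I^{r+1}=JI^r$ for some $r$, or equivalently if $I$ lies in the integral closure $\overline J$. In that case $\overline{I^n}=\overline{J^n}$ for all $n$. The \textit{analytic spread} of $I$ is the dimension of $\gr_I(R)\otimes_R R/\m$, and it equals that of any reduction. For $k\geq \hgt I$, we write $I_k$ for the intersection of those primary components of $I$ whose height is at most $k$.

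If $\fa$ is an ideal of a domain, then there is an element $c\neq0$ with
\begin{equation}\label{c}
c\,(\overline{\fa})^n\subseteq \fa^n\quad\text{for all } n\geq0.
\end{equation}
Indeed, if $\fa\neq0$ and $(\overline\fa)^{r+1}=\fa(\overline\fa)^r$, any nonzero $c\in(\overline\fa)^r$ will do.

Regular sequences are \textit{quasi-regular} \cite[Theorem 16.2]{M}: if $B$ is generated by a regular sequence $b_1,\dots,b_\ell$, and a linear combination of the monomials of degree $k$ in the $b_i$ lies in $B^{k+1}$, then all its coefficients lie in $B$.

In characteristic $p$, the letter $q$ denotes a power of $p$, and $\fa^{[q]}$ is generated by the $q$th powers of the elements of $\fa$. An element $z$ is in the \textit{tight closure} $\fa^*$ if some $c$ outside all minimal primes satisfies $cz^q\in\fa^{[q]}$ for all large $q$. A ring is \textit{F-rational} if $\fa^*=\fa$ whenever $\fa$ is generated by $\hgt\fa$ elements.

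\begin{theorem}\label{facts} \textup{(\cite{FW}; \cite{HH2}, Theorem 4.2)}
An F-rational local ring is a normal domain. A Cohen-Macaulay local ring of characteristic $p$ is F-rational if one system of parameters generates a tightly closed ideal.
\end{theorem}

We include proofs of the next three standard lemmas. For excellent rings the first follows from V\'elez's theorem on smooth base change \cite{V}. For the second, see \cite{A}. The third is the existence of basic generating sets \cite[Lemma 7.2]{AHT}.

\begin{lemma}\label{ascent}
Let $(R,\m)$ be an F-rational Cohen-Macaulay local ring, and let $X$ and $Y$ be finite, possibly empty, sets of variables. Then $S=R[X,Y]_{(\m,X)}$ is F-rational and Cohen-Macaulay.
\end{lemma}

\begin{proof}[{\bf Proof}]
The ring $S$ is a Cohen-Macaulay domain. Let $\fa$ be generated by a system of parameters of $R$. By Theorem~\ref{facts}, it suffices to show that $(\fa,X)S$ is tightly closed.

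Suppose that $c\neq 0$ and $cz^q\in(\fa,X)^{[q]}$ for all large $q$. After clearing denominators and reducing $z$ modulo $(X)$, we may assume that $c\in R[X,Y]$ and $z\in R[Y]$. The containment then holds in $R[X,Y]$, where $(\fa,X)^{[q]}$ is $(\m,X)$-primary. Let $c'$ be a nonzero coefficient of $c$, and $z'$ any coefficient of $z$. For $q>\deg c$, the product $c'z'^q$ is the coefficient in $cz^q$ of a monomial of degree less than $q$ in $X$, so it lies in $\fa^{[q]}$. Hence $z'\in\fa^*=\fa$, and $z\in\fa S$.
\end{proof}

\begin{lemma}\label{powers}
If $B$ is generated by a regular sequence $b_1,\dots,b_\ell$ in an F-rational local ring, then all powers of $B$ are tightly closed.
\end{lemma}

\begin{proof}[{\bf Proof}]
Suppose that $B^k$ is tightly closed, and that $c\neq0$ and $cz^q\in(B^{[q]})^{k+1}$ for all large $q$. Then $z\in B^k$, so $z=\sum r_\mu\mu$ with $\mu$ running over the monomials of degree $k$ in the $b_i$. Quasi-regularity of $b_1^q,\dots,b_\ell^q$ gives $cr_\mu^q\in B^{[q]}$. Thus $r_\mu\in B^*=B$, and $z\in B^{k+1}$.
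\end{proof}

\begin{lemma}\label{basic}
Let $(R,\m)$ be a local ring with infinite residue field, $I$ an ideal of analytic spread $\ell$, and $J$ a reduction of $I$. There are elements $a_1,\dots,a_\ell\in J$ generating a reduction of $I$, such that $(a_1,\dots,a_h)_P$ is a reduction of $I_P$ for every prime $P\supseteq I$ of height $h<\ell$.
\end{lemma}

\begin{proof}[{\bf Proof}]
We may take $I=J$. Put $G=\gr_J(R)$, and call a homogeneous prime relevant if it misses some form of degree one. Since $R/\m$ is infinite, we can choose $a_i\in J$ in turn so that its class $a_i^*\in G_1$ avoids the relevant minimal primes of $(a_1^*,\dots,a_{i-1}^*)$, both in $G$ and in $G/\m G$. In either ring, a relevant prime containing $a_1^*,\dots,a_i^*$ then has height at least $i$. A relevant prime is not maximal, while $\dim G/\m G=\ell$ and $\dim G_P=h$. So $G_1$ is nilpotent modulo $(a_1^*,\dots,a_\ell^*)$ in $G/\m G$, and modulo $(a_1^*,\dots,a_h^*)$ in $G_P$. Nakayama's lemma gives both assertions.
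\end{proof}

\section{The main theorem}

We begin with the deformation. Let $(R,\m)$ be an F-rational Cohen-Macaulay local ring with infinite residue field, and let $I$ be a nonzero proper ideal of analytic spread $\ell$. Choose $a_1,\dots,a_\ell$ as in Lemma~\ref{basic}, and set
$$J_i=(a_1,\dots,a_i),\qquad T_i=\overline{J_i}:_R I\qquad(0\leq i\leq\ell).$$
Then $0=T_0\subseteq T_1\subseteq\cdots$. Since integral closure commutes with localization, Lemma~\ref{basic} gives
\begin{equation}\label{avoid}
T_i\not\subseteq P\quad\text{for every prime $P\supseteq I$ with }\hgt P\leq i<\ell.
\end{equation}
For $1\leq i\leq\ell$, choose finitely many generators $u_{ij}$ of the power $T_{i-1}^\ell$, and a variable $X_{ij}$ for each of them. Define
$$S=R[X]_{(\m,X)},\qquad t_i=\sum_j u_{ij}X_{ij},\qquad b_i=a_i+t_i,$$
and let $B=(b_1,\dots,b_\ell)S$. Note that $b_1=a_1$. For example, if $I=(a_1,a_2)=(xy,x^2)$ in $k[[x,y]]$, then $T_1=(y)$ and $B=(xy,\,x^2+y^2X)$.

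The ring $S$ is an F-rational Cohen-Macaulay domain by Lemma~\ref{ascent}. Setting $X=0$ defines an $R$-algebra map $S\to R$, written $s\mapsto s(0)$, with $b_i(0)=a_i$. All integral closures below are taken in $R$.

\begin{lemma}\label{regular}
The elements $b_1,\dots,b_\ell$ form a regular sequence in $S$.
\end{lemma}

\begin{proof}[{\bf Proof}]
They lie in the maximal ideal of the Cohen-Macaulay ring $S$, so it suffices to show that every prime $Q$ of $R[X]$ containing them has height at least $\ell$. We have $a_it_i\in\overline{J_{i-1}}R[X]$. Thus if $Q$ contains $J_{i-1}$, it contains the sum and the product of $a_i$ and $t_i$, and hence both. By induction, $Q$ contains every $a_i$ and every $t_i$.

Let $P=Q\cap R\supseteq I$ and $h=\hgt P$. As $\hgt Q\geq h$, we may assume that $h<\ell$. By \eqref{avoid}, the images of $t_{h+1},\dots,t_\ell$ in $(R_P/PR_P)[X]$ are nonzero linear forms, and they involve disjoint sets of variables. Therefore $\hgt(Q/PR[X])\geq\ell-h$, and $\hgt Q\geq\ell$.
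\end{proof}

\begin{proposition}\label{contain}
For $1\leq i\leq n\leq\ell$, we have $\overline{J_i^n}\subseteq B^{n-i+1}$.
\end{proposition}

\begin{proof}[{\bf Proof}]
By \eqref{c}, there is a nonzero $c\in R$ with $c(T_iI)^k\subseteq J_i^k$ for all $i$ and $k$. We claim that for all $q$,
\begin{equation}\label{frob}
c^nJ_i^{nq}\subseteq (B^{[q]})^{n-i+1}\qquad(1\leq i\leq\ell,\ 0\leq n\leq\ell),
\end{equation}
where a power with exponent $\leq0$ means $S$. This is clear if $n=0$ or $i=1$. Otherwise, sorting monomials by whether they are divisible by $a_i^q$ gives
$$J_i^{nq}\subseteq a_i^qJ_i^{(n-1)q}+J_{i-1}^{(n-1)q}.$$
Now $a_i^q=b_i^q-t_i^q$ and $t_i^q\in T_{i-1}^{(n-1)q}S$. By the choice of $c$,
$$cJ_i^{nq}\subseteq b_i^qJ_i^{(n-1)q}S+J_{i-1}^{(n-1)q}S.$$
Multiplying by $c^{n-1}$ proves \eqref{frob} by induction on $n$.

By \eqref{c} applied to $J_i^n$, together with \eqref{frob}, every element of $\overline{J_i^n}$ lies in $(B^{n-i+1})^*$. This ideal equals $B^{n-i+1}$ by Lemmas~\ref{regular} and~\ref{powers}.
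\end{proof}

We can now prove the theorem of Aberbach and Hosry.

\begin{theorem}\label{main}
Suppose that $I$ is an ideal of height $g$ and analytic spread $\ell>g$ in an F-rational Cohen-Macaulay local ring $R$. Then every reduction $J$ of $I$ satisfies $\overline{I^\ell}\subseteq JI_{\ell-1}$.
\end{theorem}

\begin{proof}[{\bf Proof}]
By Lemma~\ref{ascent}, the hypotheses pass to the faithfully flat extension $R'=R[Y]_{\m R[Y]}$. Primary ideals extend to primary ideals of the same height, so $(IR')_{\ell-1}=I_{\ell-1}R'$. We may therefore assume that the residue field is infinite. Since $\ell>0$, the ideal $I$ is nonzero, and so $g\geq1$ and $\ell\geq2$. We use the construction above, and shrink $J$ to $J_\ell$.

Let $z\in\overline{I^\ell}=\overline{J^\ell}$. By Proposition~\ref{contain}, $z=\sum r_ib_i$ with $r_i\in S$. For any $u\in T_{\ell-1}$, the same proposition gives
$$\sum (u^\ell r_i)b_i=u^\ell z\in\overline{(uI)^\ell}\subseteq\overline{J_{\ell-1}^\ell}\subseteq B^2.$$
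Hence $u^\ell r_i\in B$ by quasi-regularity. Setting $X=0$, we obtain
$$z=\sum r_i(0)a_i\qquad\text{and}\qquad u^\ell r_i(0)\in J\subseteq I.$$
Given a primary component of $I$ of height at most $\ell-1$, we can choose $u$ outside its radical, by \eqref{avoid}. So each $r_i(0)$ lies in every such component. That is, $r_i(0)\in I_{\ell-1}$, and $z\in JI_{\ell-1}$.
\end{proof}

\begin{remark}
The proof also gives $\overline{I^{\ell+w}}\subseteq J^{w+1}I_{\ell-1}$ for all $w\geq0$. Define $t_i$ using generators of $T_{i-1}^{\ell+w}$. Then Lemma~\ref{regular} is unaffected, and the proof of Proposition~\ref{contain} works for $n\leq\ell+w$. So any $z\in\overline{I^{\ell+w}}$ is a combination of the monomials of degree $w+1$ in the $b_i$, and $u^{\ell+w}z\in B^{w+2}$ for $u\in T_{\ell-1}$. Thus $u^{\ell+w}$ multiplies the coefficients into $B$, and we set $X=0$ as before.
\end{remark}

\section{An application to F-rational Gorenstein rings}

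This section is not needed for Theorem~\ref{main}. Building on Huneke's cancellation theorem \cite{H} and on \cite[Theorem 4.1]{AH1}, Aberbach and Hosry proved that the exponent can sometimes be lowered by one:

\begin{theorem}\label{gor} \textup{(\cite{AHo}, Theorem 4.2)}
In an F-rational Gorenstein local ring $R$ of dimension $d$, let $I$ have height $g$ and analytic spread $\ell>g$. If $I=I_{\ell-1}$ and $\operatorname{depth}R/I>d-\ell$, then every reduction of $I$ contains $\overline{I^{\ell-1}}$.
\end{theorem}

Maps of free complexes can be specialized at $X=0$ just as equations can. This leads to a more general statement.

\begin{theorem}\label{ext}
Suppose that $I$ is an ideal of height $g$ and analytic spread $\ell>g$ in an F-rational Cohen-Macaulay local ring $R$. If $\Ext^\ell_R(R/I,R)=0$, then every reduction $J$ of $I$ contains $\overline{I^{\ell-1}}$.
\end{theorem}

\begin{proof}[{\bf Proof}]
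The vanishing of $\Ext$ is preserved by flat extension. As before, $\ell\geq2$, and we may work in the setting of Section 3 with $J=J_\ell$. Put $L=I+T_{\ell-1}^{\ell-1}$, so that $B\subseteq LS$. Let $z\in\overline{I^{\ell-1}}$. By Proposition~\ref{contain},
$$Lz\subseteq\overline{J_\ell^\ell}+\overline{J_{\ell-1}^{\ell-1}}\subseteq B.$$
Since $B$ is generated by a regular sequence of length $\ell$, there is a natural isomorphism $\Ext^\ell_S(M,S)\cong\Hom_S(M,S/B)$ for $S/B$-modules $M$ \cite[Lemma 1.2.4]{BH}. So the image of
$$\Ext^\ell_S(S/LS,S)\longrightarrow\Ext^\ell_S(S/B,S)\cong S/B$$
is $(B:_SL)/B$, and it contains the class of $z$.

Let $F$ be a resolution of $R/L$ by finite free modules. Lift $S/B\to S/LS$ to a map $\alpha\colon K(b;S)\to F\otimes_RS$ from the Koszul complex of the $b_i$. We have just shown that some cocycle $\xi\colon F_\ell\otimes_RS\to S$ satisfies $\xi\alpha_\ell(1)\equiv z$ modulo $B$. Now set $X=0$. We obtain a map $\alpha(0)\colon K(a;R)\to F$ lifting $R/J\to R/L$, and the induced map
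$$\Ext^\ell_R(R/L,R)\longrightarrow H^\ell\bigl(\Hom_R(K(a;R),R)\bigr)=R/J$$
sends the class of $\xi(0)$ to the class of $z$.

As $K(a;R)$ is free and $F$ is a resolution, any two liftings of $R/J\to R/L$ are homotopic. Since $J\subseteq I\subseteq L$, one such lifting passes through a free resolution of $R/I$. The last displayed map therefore factors through $\Ext^\ell_R(R/I,R)=0$, and $z\in J$.
\end{proof}

\begin{remark}
If $R$ is Gorenstein of dimension $d$, then by local duality $\Ext^\ell_R(R/I,R)=0$ exactly when $H^{d-\ell}_\m(R/I)=0$. Thus Theorem~\ref{ext} implies Theorem~\ref{gor}. The vanishing of this single module is already the hypothesis in \cite[Theorem 2.4]{H}, which treats unmixed ideals of a regular local ring that are generically complete intersections and have $\ell=g+1$.
\end{remark}

\begin{question}
Once the residue field is infinite and $R$ is known to be a domain, our arguments use characteristic $p$ only through Proposition~\ref{contain}. Does that proposition hold for pseudo-rational local rings of any characteristic, perhaps by the methods of \cite{MMRS}?
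\end{question}

\end{document}
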